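\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exponential convergence for the heated string]{A short proof of exponential convergence\\ for the heated string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cie\'slak, Jendrej and Stinner that every regular solution of the heated string system tends to equilibrium exponentially fast. The decay is obtained in $H^2\times H^1\times H^1$, the space of the initial data, with an explicit exponent that depends only on the total energy and the coupling constant.

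The proof adds one mixed term to the Fisher information functional of Bies and Cie\'slak and applies Gr\"onwall's lemma. The only result about the system that it takes from the literature is the existence of the solution. It needs no time-independent pointwise bounds on the temperature, no prior knowledge of convergence and no spectral analysis.
\end{abstract}

\keywords{heated string, exponential decay, Fisher information, entropy}
\subjclass[2020]{35B40, 35M13, 74F05}

\maketitle

\section{Introduction}

We are concerned with the long-time behavior of an elastic string that conducts heat and whose ends are fixed and insulated. In the simplest nonlinear model of one-dimensional thermoelasticity, the displacement $u$ and the temperature $\theta$ solve
\begin{equation}\label{eq1}
\begin{cases}
u_{tt}-u_{xx}=\mu\theta_x & \text{in }(0,\infty)\times(0,\pi),\\
\theta_t-\theta_{xx}=\mu\theta u_{tx} & \text{in }(0,\infty)\times(0,\pi),\\
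u=\theta_x=0 & \text{on }(0,\infty)\times\{0,\pi\},\\
(u,u_t,\theta)(0,\cdot)=(u_0,v_0,\theta_0).
\end{cases}
\end{equation}
The constant $\mu$ is nonzero, since for $\mu=0$ the string is a free wave and does not decay. The data are assumed to satisfy
\begin{equation}\label{data}
u_0\in H^2\cap H^1_0,\qquad v_0\in H^1_0,\qquad \theta_0\in H^1,\qquad \min_{[0,\pi]}\theta_0>0,
\end{equation}
all spaces being taken over $(0,\pi)$. Bies and Cie\'slak \cite{BC23} constructed a unique global solution for such data. In \cite{BC25} they proved that the string comes to rest and that its temperature tends to
\[
\theta_\infty:=\frac1\pi\int_0^\pi\Big(\frac12v_0^2+\frac12u_{0,x}^2+\theta_0\Big)dx .
\]
Cie\'slak, Jendrej and Stinner \cite[Theorem 1.1]{CJS} then showed that $(u,u_t,\theta)\to(0,0,\theta_\infty)$ exponentially in $H^{1+s}\times H^s\times H^s$ for $s\in(\frac34,1)$. Their theorem is contained in the following one, which also covers $s=1$.

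\begin{theorem}\label{main}
Let $\mu\neq0$, assume \eqref{data}, and let $(u,\theta)$ be the solution of \eqref{eq1}. There is a constant $C$, depending on $\mu$ and the data, such that
\begin{equation}\label{decay}
\|u(t)\|_{H^2}+\|u_t(t)\|_{H^1}+\|\theta(t)-\theta_\infty\|_{H^1}\le Ce^{-\alpha t}\qquad\text{for all }t\ge0,
\end{equation}
where $\alpha=2^{-12}\mu^2\theta_\infty(1+\mu^2\theta_\infty)^{-2}$.
\end{theorem}

The idea of the proof is to find a functional $L$, at the regularity level of the data, such that
\[
L'\le(-c+Ch)L,
\]
where $h$ is the entropy production. Entropy increases and is bounded in terms of the energy. Hence $h$ is integrable over $(0,\infty)$, and $L$ decays exponentially however large the data are. Two observations replace pointwise bounds on the temperature. The cubic term in $L'$ can be estimated using only $h$ and the total heat. Moreover, the loss of damping at points where the string is cold is also controlled by $h$.

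In Section \ref{prelim} we rewrite the system in terms of $\sqrt\theta$ and record the balances of energy and entropy. Section \ref{estimates} contains two differential inequalities, which are added in Section \ref{gronwall}. The theorem is deduced in Section \ref{conclusions}. That section ends with a supplement, not needed for Theorem \ref{main}, which replaces $\alpha$ by any number below the spectral gap of the linearized system. This includes the exponent produced by the proof in \cite{CJS}.

We close the introduction with a comparison to earlier work. The small-data theory of nonlinear one-dimensional thermoelasticity goes back to Slemrod \cite{Slemrod}. For large solutions of \eqref{eq1}, the proof in \cite{CJS} starts from the convergence theorem of \cite{BC25}, expands the eigenvalues and eigenvectors of the linearization at high frequencies, and runs a fixed point argument for the Fourier coefficients. More recently, Bies and Cie\'slak \cite[Theorem 1.1]{BC26} proved exponential decay in $H^1_0\times L^2\times L^2$ by means of a Lyapunov functional with two correction terms, one of them nonlocal. Their result applies to the rough solutions whose stabilization was studied by Winkler \cite{Winkler}, which we do not treat. Interpolating it with the time-independent $H^2\times H^1\times H^1$ bound of \cite{BC25} gives the shortest earlier proof of the theorem of \cite{CJS} that we know. That route requires time-independent upper and lower bounds on $\theta$, obtained in \cite{BC25} by two Moser iterations, and then separate arguments at two levels of regularity. Here a single argument at the higher level suffices, and neither the temperature bounds nor the interpolation is needed.

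Several ingredients are borrowed. The functional $F$ below and the identity for its derivative are from \cite[Lemma 3.1]{BC23}. The first inequality of Lemma \ref{lemq} is a variant of an inequality of \cite{CFHS}, used in \cite{BC23} for the same purpose. Gr\"onwall's lemma with an integrable coefficient derived from the entropy is used in \cite[Theorem 4.1]{BC25} to bound $F$, once $\theta$ is known to be bounded. Mixed terms that transfer dissipation from the temperature to the displacement are classical in linear thermoelasticity, see Mu\~noz Rivera \cite{Munoz}. Ours is a higher-order analogue of the corrections in \cite{BC26}, where the geometric mean of the temperature also appears.

\section{Preliminaries}\label{prelim}

This section fixes the class of solutions and the unknowns we work with. We write $\int$ for the integral over $(0,\pi)$ and $\|\cdot\|$ for the $L^2$ norm. Poincar\'e's inequality $\|f\|\le\|f_x\|$ holds if $f\in H^1$ vanishes at both ends or has mean zero.

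We use the following existence result \cite[Definition 1.2, Theorem 1.3 and Section 4.3]{BC23}. Under \eqref{data}, problem \eqref{eq1} has a unique global solution such that, for each $T<\infty$,
\begin{gather*}
u\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;H^1_0)\cap W^{2,\infty}(0,T;L^2),\\
\theta\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\qquad \inf_{(0,T)\times(0,\pi)}\theta>0 .
\end{gather*}
The heat equation and its boundary condition are understood weakly there. Since $\theta_t-\mu\theta u_{tx}\in L^2(0,T;L^2)$, it follows that $\theta_x\in L^2(0,T;H^1_0)$ and that both equations hold almost everywhere.

Set
\[
w:=\frac\mu2u,\qquad r:=|\mu|\sqrt\theta,\qquad b:=|\mu|\sqrt{\theta_\infty}.
\]
By the chain rule $r$ has the regularity just listed for $\theta$, and \eqref{eq1} becomes
\begin{equation}\label{sys}
w_{tt}=w_{xx}+rr_x,\qquad r_t=q+rw_{tx},\qquad\text{where } q:=\frac{(rr_x)_x}{r}=r_{xx}+\frac{r_x^2}{r},
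\end{equation}
with $w=r_x=0$ at the ends. Testing the two equations with $4w_t$ and $2r$ and adding gives the conservation of energy,
\begin{equation}\label{energy}
2\|w_t\|^2+2\|w_x\|^2+\|r\|^2=\pi b^2 .
\end{equation}
To express the balance of entropy, we introduce
\[
m(t):=\exp\Big(\frac1\pi\int\log r\Big),\qquad h(t):=\Big\|\frac{r_x}{r}\Big\|^2,\qquad m_0:=m(0)>0 .
\]

\begin{lem}\label{lement}
We have $m_0\le b$ and
\begin{equation}\label{entropy}
\int_0^\infty h\,dt\le\frac\pi2\log\frac b{m_0},\qquad r(t,x)\ge m_0\big(1-\sqrt{\pi h(t)}\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{sys} and an integration by parts,
\[
\pi(\log m)'=\int\frac{(rr_x)_x}{r^2}+\int w_{tx}=2h .
\]
Jensen's inequality and \eqref{energy} give $m^2\le\frac1\pi\|r\|^2\le b^2$. Hence $m_0\le m(t)\le b$, and the first estimate follows. The function $\log r$ differs from its mean $\log m$ by at most $\int|r_x/r|\le\sqrt{\pi h}$. Therefore $r\ge m_0e^{-\sqrt{\pi h}}\ge m_0(1-\sqrt{\pi h})$.
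\end{proof}

\section{Estimates of two functionals}\label{estimates}

In this section we estimate the time derivatives of
\[
F:=\|w_{tx}\|^2+\|w_{xx}\|^2+\|r_x\|^2,\qquad G:=\int w_t\,(r_x-kw_{xx}),\qquad\text{where }k:=\frac{m_0}2 .
\]
Both are absolutely continuous on every $[0,T]$, and for almost every $t$
\begin{align}
\tfrac12F'&=\int(w_{tt}-w_{xx})_x\,w_{tx}-\int r_{xx}r_t,\label{dF}\\
G'&=\int w_{tt}(r_x-kw_{xx})-\int w_{tx}(r_t-kw_{tx}).\label{dG}
\end{align}
Indeed, if $w$ and $r$ are replaced by partial sums of their sine and cosine series, respectively, these formulas are integrations by parts. Taking partial sums commutes with the derivatives involved, because $w$, $w_t$, $r_x$ and $w_{tt}-w_{xx}=rr_x$ vanish at the ends. Thus every factor on the right converges in $L^2((0,T)\times(0,\pi))$, and the formulas, integrated in time, pass to the limit.

The dissipation will be measured by $\|q\|$. We need three facts about it.

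\begin{lem}\label{lemq}
For almost every $t$,
\[
\int r_{xx}q\ge\frac14\|q\|^2,\qquad \|r_x\|\le\|q\|,\qquad \|rr_x\|_{L^\infty}\le\sqrt\pi\,b\,\|q\| .
\]
\end{lem}

\begin{proof}
Put $p:=r_x^2/r$, so that $q=r_{xx}+p$. Integrating $(r_x^3/r)_x=3pr_{xx}-p^2$ gives $\int pr_{xx}=\frac13\|p\|^2$. Hence $\int pq=\frac43\|p\|^2$, so $\|p\|\le\frac34\|q\|$ and
\[
\int r_{xx}q=\|q\|^2-\int pq\ge\frac14\|q\|^2 .
\]
Since $\int pr_{xx}\ge0$, we also have $\|q\|\ge\|r_{xx}\|\ge\|r_x\|$. Finally, $|rr_x|=|\int_0^xrq|\le\|r\|\|q\|$, and $\|r\|\le\sqrt\pi\,b$ by \eqref{energy}.
\end{proof}

Up to an error of size $hF$, the functional $F$ dissipates $\|q\|^2$.

\begin{lem}\label{lemF}
For almost every $t$,
\[
F'\le-\frac14\|q\|^2+4\pi b^2hF .
\]
\end{lem}

\begin{proof}
Inserting \eqref{sys} into \eqref{dF}, we find
\[
\frac12F'=\int(rr_{xx}+r_x^2)w_{tx}-\int r_{xx}(q+rw_{tx})=-\int r_{xx}q+\int r_x^2w_{tx}.
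\]
By Lemma \ref{lemq}, the first term on the right is at most $-\frac14\|q\|^2$, and the second satisfies
\[
\int rr_x\cdot\frac{r_x}r\cdot w_{tx}\le\sqrt\pi\,b\,\|q\|\sqrt{hF}\le\frac18\|q\|^2+2\pi b^2hF.\qedhere
\]
\end{proof}

Up to the same kind of error, $G$ dissipates $F$ at the cost of a multiple of $\|q\|^2$.

\begin{lem}\label{lemG}
Let $K:=4(1+b^2)$. For almost every $t$,
\[
G'\le-\frac k2F+\frac{K^2}k\|q\|^2+4\pi khF .
\]
\end{lem}

\begin{proof}
Inserting \eqref{sys} into \eqref{dG} and adding $kF$, we find
\[
G'+kF=\int(2k-r)w_{tx}^2+\int r_x(w_{xx}+kr_x)+\int rr_x(r_x-kw_{xx})-\int qw_{tx}.
\]
By \eqref{entropy}, $2k-r\le2k\sqrt{\pi h}$. By Lemma \ref{lemq}, $\|r_x\|\le\|q\|$ and $\|rr_x\|\le\pi b\|q\|$. As $k\le b/2$, the last three terms add up to at most
\[
\big((1+k)+\pi b(1+k)+1\big)\|q\|\sqrt F\le2(1+b)^2\|q\|\sqrt F\le K\|q\|\sqrt F .
\]
Young's inequality now gives
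\[
G'+kF\le2k\sqrt{\pi h}\,F+K\|q\|\sqrt F\le\Big(\frac k4+4\pi kh\Big)F+\frac k4F+\frac{K^2}k\|q\|^2.\qedhere
\]
\end{proof}

\section{Gr\"onwall argument}\label{gronwall}

We now add the two inequalities, with the weight that cancels $\|q\|^2$.

\begin{prop}\label{propF}
For all $t\ge0$,
\[
F(t)\le4\Big(\frac b{m_0}\Big)^{8\pi^2b^2}F(0)\,\exp\Big(-\frac{m_0^2\,t}{2^{10}(1+b^2)^2}\Big).
\]
\end{prop}

\begin{proof}
Let $\eps:=k/(4K^2)$ and $L:=F+\eps G$. Poincar\'e's inequality gives $|G|\le(1+k)F$. Since $1+k\le K$, we have $\eps|G|\le\frac14F$, and in particular $\frac12F\le L\le2F$. By Lemmas \ref{lemF} and \ref{lemG}, and because $\eps k\le b^2$,
\[
L'\le-\frac{\eps k}2F+8\pi b^2hF\le\Big(-\frac{\eps k}4+16\pi b^2h\Big)L .
\]
Here $\eps k/4=2^{-10}m_0^2(1+b^2)^{-2}$. The claim follows from Gr\"onwall's lemma and the bound on $\int_0^\infty h\,dt$ in \eqref{entropy}.
\end{proof}

\section{Conclusions}\label{conclusions}

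It remains to return to the original unknowns.

\begin{proof}[Proof of Theorem \ref{main}]
By Poincar\'e's inequality, $\|u\|_{H^2}+\|u_t\|_{H^1}\le C\sqrt F$. By \eqref{energy}, the mean of $\theta-\theta_\infty$ equals $-\frac1{2\pi}(\|u_t\|^2+\|u_x\|^2)$, and $\min r\le b$. The latter gives
\[
\mu^2\|\theta_x\|=2\|rr_x\|\le2\big(b+\sqrt{\pi F}\big)\sqrt F .
\]
Hence the left-hand side of \eqref{decay} is at most $C(\sqrt F+F)$, and it decays exponentially by Proposition \ref{propF}.

In particular $r(t)\to b$ uniformly, so $m(t_0)^2\ge b^2/2$ for some $t_0$. We apply Proposition \ref{propF} again with $t_0$ as the initial time, which does not change $b$. This yields $F(t)\le Ce^{-2\alpha t}$ with $\alpha=2^{-12}b^2(1+b^2)^{-2}$, and \eqref{decay} follows.
\end{proof}

We made no effort to optimize $\alpha$, because once Theorem \ref{main} is known, a standard comparison with the linearized flow improves the exponent. Replacing $u$ by $-u$ if necessary, let $\mu>0$. Up to a rescaling of the temperature, the matrices that govern the Fourier modes of the linearization in \cite{CJS} are
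\[
A_n:=\begin{pmatrix}0&n&0\\-n&0&-bn\\0&bn&-n^2\end{pmatrix},\qquad n\ge1 .
\]
Let $-\omega_n$ be the largest real part of an eigenvalue of $A_n$, and let $\omega:=\inf_n\omega_n$.

\begin{prop}\label{rate}
Estimate \eqref{decay} holds with $\alpha$ replaced by any $\beta\in(0,\omega)$, with $C$ depending also on $\beta$.
\end{prop}

\begin{proof}
We write $|\cdot|$ for Euclidean and operator norms, and first bound powers of $e^{A_n}$ by a classical device, cf.\ \cite{Henrici}. As $A_n+A_n^T\le0$, we have $|e^{A_n}|\le1$. By Schur's theorem $e^{A_n}$ is unitarily similar to $D+U$, with $D$ diagonal, $U$ strictly upper triangular, $|D|\le e^{-\omega}$ and $|U|\le2$. In the expansion of $(D+U)^j$, every product containing at least three factors $U$ vanishes. So we can fix an integer $j\ge1$ such that
\[
\rho:=\sup_n|e^{jA_n}|\le(1+2je^{\omega}+2j^2e^{2\omega})e^{-\omega j}<e^{-\beta j}.
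\]

Let $f:=\mu\theta_\infty^{-1/2}(\theta-\theta_\infty)u_{tx}$. Denote by $\hat u_n$ the sine coefficients of $u$, and by $\hat\theta_n,\hat f_n$ the cosine coefficients of $\theta,f$. By \eqref{eq1}, the vector $y_n:=n(n\hat u_n,\hat u_n',\theta_\infty^{-1/2}\hat\theta_n)^T$ solves $y_n'=A_ny_n+(0,0,n\hat f_n)^T$. Put
\[
Y^2:=\sum_{n\ge1}|y_n|^2=\frac2\pi\big(\|u_{xx}\|^2+\|u_{tx}\|^2+\theta_\infty^{-1}\|\theta_x\|^2\big),\qquad S(t):=\sup_{\sigma\ge t}Y(\sigma).
\]
By Theorem \ref{main}, $S$ is finite and $\sum_n\hat f_n^2\le\eta^2Y^2$ for a function $\eta(t)$ decreasing to $0$. For fixed $t$, the difference $d_n(\sigma):=y_n(\sigma)-e^{(\sigma-t)A_n}y_n(t)$ vanishes at $\sigma=t$ and satisfies
\[
(|d_n|^2)'=-2n^2d_{n,3}^2+2n\hat f_nd_{n,3}\le\hat f_n^2 .
\]
Integrating over $(t,t+j)$ and summing over $n$, we obtain $Y(t+j)\le(\rho+\sqrt j\,\eta(t))S(t)$. The right-hand side is nonincreasing in $t$, so $S(t+j)\le e^{-\beta j}S(t)$ for all large $t$. Thus $Y(t)\le Ce^{-\beta t}$. By Poincar\'e's inequality and the formula for the mean of $\theta-\theta_\infty$, the left-hand side of \eqref{decay} is at most $C(Y+Y^2)$.
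\end{proof}

\begin{rem}
The exponent in the proof of \cite{CJS} is the positive number $\min\{\frac13\min_{n<N_0}\omega_n,\frac14b^2\}$, where $N_0>1$ is chosen so that $\omega_n\ge\frac14b^2$ for $n\ge N_0$. It is smaller than $\omega$, and hence covered by Proposition \ref{rate}, because $\omega_1<\frac12b^2$. To see the last inequality, note that the characteristic polynomial $\lambda^3+\lambda^2+(1+b^2)\lambda+1$ of $A_1$ changes sign between $-1$ and $-1/(1+b^2)$. Its roots add up to $-1$, so the sum of the other two exceeds $-b^2$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BC23}
P.~M. Bies and T.~Cie\'slak, \emph{Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity}, SIAM J. Math. Anal. \textbf{55} (2023). Statements are numbered as in arXiv:2303.12522.

\bibitem{BC25}
P.~M. Bies and T.~Cie\'slak, \emph{Time-asymptotics of a heated string}, Math. Ann. \textbf{391} (2025); arXiv:2405.04310.

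\bibitem{BC26}
P.~M. Bies and T.~Cie\'slak, \emph{Exponential stabilization and spatial sign changes in one-dimensional thermoelasticity}, preprint (2026), arXiv:2612.28534.

\bibitem{CFHS}
T.~Cie\'slak, M.~Fuest, K.~Hajduk and M.~Sier\.z\k{e}ga, \emph{On the existence of global solutions for the 3D chemorepulsion system}, Z. Anal. Anwend. \textbf{43} (2024).

\bibitem{CJS}
T.~Cie\'slak, J.~Jendrej and C.~Stinner, \emph{Rate of convergence to equilibrium for the heated string}, preprint (2025), arXiv:2510.12759.

\bibitem{Henrici}
P.~Henrici, \emph{Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. \textbf{4} (1962), 24--40.

\bibitem{Munoz}
J.~E. Mu\~noz Rivera, \emph{Energy decay rates in linear thermoelasticity}, Funkcial. Ekvac. \textbf{35} (1992), 19--30.

\bibitem{Slemrod}
M.~Slemrod, \emph{Global existence, uniqueness, and asymptotic stability of classical smooth solutions in one-dimensional non-linear thermoelasticity}, Arch. Rational Mech. Anal. \textbf{76} (1981), 97--133.

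\bibitem{Winkler}
M.~Winkler, \emph{Large time stabilization of rough-data solutions in one-dimensional nonlinear thermoelasticity}, preprint (2026), arXiv:2602.05962.

\end{thebibliography}

\end{document}
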